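\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\independent}{\perp\mkern-9.5mu\perp}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Abundance from Repeated Counts]{Identification of Abundance from Repeated Counts of Unmarked Animals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
$N$-mixture models estimate animal abundance from repeated counts, without marking any animal. Their use is disputed, because small unmodelled fluctuations in the detection probability can cause large bias. It has been unclear whether the counts determine abundance at all when these fluctuations are left unspecified. We allow the detection probabilities at the visits to a site to have an arbitrary joint distribution, requiring only that they are positive and independent of abundance. We prove that two visits identify the distributions of both abundance and detection, provided that abundance is unbounded and is either a Poisson mixture with finite moments or has an exponential moment. This includes the Poisson, negative binomial and Poisson--lognormal distributions and their zero-inflated versions, and the family need not be known. Identification can fail for bounded abundance, whatever the number of visits, and for very heavy tails. We also construct a lower confidence limit for mean abundance that is valid in finite samples and converges to the true value. No estimator converges uniformly at a polynomial rate, but three visits with independent detection probabilities permit root-$n$ estimation in closed form.
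\end{abstract}

\maketitle

\section{Introduction}

Decisions about wildlife often depend on how many animals there are. A survey rarely finds all of them: a bird may stay silent during a point count, and a manatee may stay under water while an aircraft passes. Marking animals reveals how many are missed, but marking is expensive and is not feasible for many species.

The $N$-mixture model \citep{royle2004} offers an alternative. Many sites are each visited a few times, and only the number of animals seen at each visit is recorded. Variation between visits to the same site is then used to separate abundance from detection. The model is now a standard tool, with many extensions \citep{madsen2023}.

In the basic model, the detection probability is constant given measured covariates. In the field it also changes with weather, observers and animal behaviour. \citet{martin2011} accounted for such changes by giving the detection probability a beta distribution. \citet{barker2018} argued that a model with a distinct detection probability at each visit is overspecified, and that counts alone support reliable inference only on relative abundance. \citet{link2018} showed that unmodelled variation in detection can cause large bias while escaping goodness-of-fit tests; see also \citet{knape2018}, and \citet{kery2018} for a more favourable empirical assessment. \citet{stoudt2023} stressed that debates of this kind turn on whether the target is identified nonparametrically, or only through the assumed parametric forms. To our knowledge, that question has remained open for repeated counts with unrestricted variation in detection.

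Results for related designs mostly point towards a negative answer. Unrestricted heterogeneity in detection destroys identification in capture--recapture studies \citep{link2003}, although it can be restored within particular families \citep{holzmann2006}. Latent variable models for binary responses are almost never identified when the latent distribution is unrestricted \citep{cui2026}. The closest positive result we know is due to \citet{huynh2026}, who identifies mean abundance from first-detection times at two visits, with arbitrary waiting-time distributions. There, abundance must be Poisson, and detection at a given visit must follow the same law at all sites.

Here we show that the answer for counts is positive. Two visits suffice, with no parametric model for either abundance or detection, and with arbitrary dependence between the detection probabilities at different visits. For light-tailed abundance we obtain a necessary and sufficient condition: abundance must be unbounded. We then separate identification from precision. Consistent estimation is possible, but the concern of \citet{barker2018} survives as a lower bound on the rate of convergence. Independence of the detection probabilities across three visits removes this obstacle.

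\section{A motivating survey}\label{SEC: target}

Suppose that we want to know how many birds of a given species live in a forest. We select $n$ plots, called sites, and visit each of them $T$ times. The visits are close enough in time that no bird enters or leaves a site. Let $N\in\{0,1,2,\dots\}$ be the number of birds at a site, and let $Y_t$ be the number counted at visit $t$. We treat the sites as independent and identically distributed, and we observe only $Y=(Y_1,\dots,Y_T)$ at each site.

\begin{definition}[Abundance]
The abundance distribution is the law $F$ of $N$, with probability mass function $F(j)$. The mean abundance is $\mu(F)=\sum_j jF(j)$.
\end{definition}

The distribution $F$ also determines other quantities of interest, such as the proportion of occupied sites, $1-F(0)$.

\section{Data generation}\label{SEC: dat gen}

Let $P_t\in[0,1]$ be the probability that a given animal at the site is detected at visit $t$. The vector $P=(P_1,\dots,P_T)$ is unobserved and varies from site to site. We denote its law by $H$.

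\begin{assumption}[Binomial counts]\label{ASS: bin}
Given $(N,P)$, the counts $Y_1,\dots,Y_T$ are independent, and $Y_t\sim\mathrm{Binomial}(N,P_t)$.
\end{assumption}

This is the observation model of \citet{royle2004}. It excludes double counting, changes in $N$ between visits, and lasting differences in detectability between animals at the same site. Because $P_t$ is random, it does allow the animals to respond to a common stimulus during a visit.

\begin{assumption}[Independence of abundance and detection]\label{ASS: ind}
$N\independent P$.
\end{assumption}

When measured covariates, such as habitat, affect both abundance and detection, our assumptions and identification results can be read conditionally on them. Assumption \ref{ASS: ind} would fail if, for example, birds sing more often when they have more neighbours.

Under Assumptions \ref{ASS: bin} and \ref{ASS: ind}, which we maintain throughout, the counts have the law
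\begin{equation}\label{EQ: law}
Q_{F,H}(y)=\sum_{j\geq \max_t y_t}F(j)\int\prod_{t=1}^T\binom{j}{y_t}p_t^{y_t}(1-p_t)^{j-y_t}\,dH(p).
\end{equation}
We impose no structure on $H$. The $P_t$ may have different distributions and may depend on each other in any way. Constant detection, beta-binomial detection, site effects, observer effects and serially correlated weather are all special cases. We write $\delta_0$ for the point mass at zero, or at the zero vector.

\section{Identification}\label{SEC: ident}

A site where animals can never be seen looks the same as an empty site. We therefore need a positivity condition.

\begin{assumption}[Positivity]\label{ASS: pos}
With probability one, $P_t>0$ for all $t$.
\end{assumption}

The detection probabilities need not be bounded away from zero. We call a feature of $(F,H)$ identified if it takes the same value at every pair that satisfies Assumption \ref{ASS: pos} and gives the same law \eqref{EQ: law}.

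Our last condition concerns abundance. Recall that $F$ is a Poisson mixture if $N\mid\lambda\sim\mathrm{Poisson}(\lambda)$ for some random variable $\lambda\geq0$.

\begin{assumption}[Tail of the abundance distribution]\label{ASS: tail}
The support of $F$ is unbounded, and at least one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $F$ is a Poisson mixture, and $E[N^a]<\infty$ for all $a\geq1$.
\item $E[R^N]<\infty$ for some $R>1$.
\end{enumerate}
\end{assumption}

Condition (i) covers the Poisson, negative binomial, Neyman type A and Poisson--lognormal distributions, with or without zero inflation. Condition (ii) places no restriction on shape. It allows, for example, underdispersion due to territorial behaviour, or animals that occur only in pairs.

The following is our main result.

\begin{proposition}[Two visits identify abundance and detection]\label{PROP: main}
Let $T\geq2$, and let $(F,H)$ satisfy Assumptions \ref{ASS: pos} and \ref{ASS: tail}. Let $\wt F$ and $\wt H$ be any probability distributions on $\{0,1,2,\dots\}$ and $[0,1]^T$. Then $Q_{\wt F,\wt H}=Q_{F,H}$ if and only if, for some $c\in(0,1]$,
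\begin{equation}\label{EQ: main}
F=c\wt F+(1-c)\delta_0\qquad\text{and}\qquad \wt H=cH+(1-c)\delta_0 .
\end{equation}
In particular, if $\wt H$ satisfies Assumption \ref{ASS: pos}, then $\wt F=F$ and $\wt H=H$.
\end{proposition}

See the proof in Appendices \ref{APP: inter} and \ref{APP: proofs}. The tail condition is imposed on the true distribution only. Among all competing explanations of the form \eqref{EQ: law}, the only ones that fit the data relabel some empty sites as sites where nothing can be seen. One visit would not suffice, since thinning a $\mathrm{Poisson}(\lambda)$ count with probability $p$ reveals only $\lambda p$.

To see where the information comes from, consider the generating function
$$
E[(1-u)^{Y_1}(1-v)^{Y_2}]=E[(1-P_1u-P_2v+P_1P_2uv)^N].
$$
Detection acts by rescaling $u$ and $v$. A derivative of fractional order $(s,b)$ at the origin therefore splits into a factor that depends on $F$ and the factor $E[P_1^sP_2^b]$, which is real and positive whatever $H$ is. For a Poisson mixture, the first factor is defined by analytic continuation and is in general not real. The reason is the term in $uv$, which records that the same animal can be seen twice. No change in $H$ can alter the phase of this factor. Under Assumption \ref{ASS: tail} (ii) the continuation need not exist, and we replace it by a local argument at a logarithmic branch point.

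The next result shows why unbounded support is required. Its proof uses moment matching, the device behind many non-identification results for binomial mixtures \citep[e.g.,][]{link2003}.

\begin{proposition}[Nearly equivalent models]\label{PROP: near}
Let $T\geq1$. Suppose that $H$ satisfies Assumption \ref{ASS: pos} and is bounded below by a positive multiple of Lebesgue measure on some box of positive volume in $(0,1]^T$. There is a constant $C>1$, depending only on $H$, with the following property. For every $F$ and every integer $d\geq1$, put
$$F_d=(1-C^{-d})F+C^{-d}\delta_0.$$
Then there is a law $H_d$ satisfying Assumption \ref{ASS: pos} such that
$$
d_{\mathrm{TV}}(Q_{F_d,H_d},Q_{F,H})\leq\sum_{j>d}F(j).
$$
\end{proposition}

See the proof in Appendix \ref{APP_sub: near}. If $F$ has bounded support, the right-hand side is zero for large $d$, whereas $\mu(F_d)=(1-C^{-d})\mu(F)$. Together with Proposition \ref{PROP: main}, this gives an exact criterion.

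\begin{corollary}\label{COR: iff}
Let $T\geq2$, let $H$ be as in Proposition \ref{PROP: near}, and let $F\neq\delta_0$ satisfy $E[R^N]<\infty$ for some $R>1$. Then mean abundance is identified if and only if the support of $F$ is unbounded.
\end{corollary}

\begin{remark}
Assumption \ref{ASS: ind} cannot be dropped. If the law of $P$ could depend on $N$, we could apply Proposition \ref{PROP: near} only to the sites with one fixed positive value of $N$. This would change the mean abundance without changing the law of the counts.
\end{remark}

Nor is unbounded support enough without some restriction on the tail.

\begin{proposition}[Failure under a very heavy tail]\label{PROP: heavy}
For $T=2$, there are pairs $(F,H)$ and $(\wt F,\wt H)$, both satisfying Assumption \ref{ASS: pos}, such that $F(j)$ is of order $j^{-5/4}$, $\wt F\neq F$, and $Q_{\wt F,\wt H}=Q_{F,H}$.
\end{proposition}

The example is constructed in Appendix \ref{APP_sub: heavy}.

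\section{Estimation}\label{SEC: est}

\subsection{A consistent lower confidence limit}

Let $\widehat Q_n$ be the empirical probability mass function of the count vectors at the $n$ sites. For $\alpha_n\in(0,1)$, define
$$
\mathcal C_n=\Big\{(\wt F,\wt H):\ \|Q_{\wt F,\wt H}-\widehat Q_n\|_2\leq\frac{1+\sqrt{\log(1/\alpha_n)}}{\sqrt n}\Big\},
\qquad
\underline\mu_n=\inf_{(\wt F,\wt H)\in\mathcal C_n}\mu(\wt F),
$$
where $\wt F$ and $\wt H$ range over all distributions on $\{0,1,2,\dots\}$ and $[0,1]^T$, and $\inf\emptyset=\infty$. Thus $\underline\mu_n$ is the smallest mean abundance compatible with the data. When it is finite, choose any $(\widehat F_n,\widehat H_n)\in\mathcal C_n$ with $\mu(\widehat F_n)\leq\underline\mu_n+1/n$. One-sided limits of this type go back to \citet{donoho1988}, and \citet{mao2007} used them for the number of unseen classes. In our setting, Proposition \ref{PROP: main} makes the limit converge to the estimand itself.

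\begin{proposition}\label{PROP: lower}
For every $(F,H)$ and every $n$, $\Pr\{\underline\mu_n\leq\mu(F)\}\geq1-\alpha_n$. Suppose further that $T\geq2$, that Assumptions \ref{ASS: pos} and \ref{ASS: tail} hold, that $\sum_n\alpha_n<\infty$, and that $\log(1/\alpha_n)=o(n)$. Then, almost surely, $\underline\mu_n\to\mu(F)$, $\widehat F_n\to F$ in total variation, and $\widehat H_n\to H$ weakly.
\end{proposition}

For example, $\alpha_n=0.05/n^2$ is admissible. The procedure uses no information about the tail of $F$. See the proof in Appendix \ref{APP_sub: lower}.

\subsection{Limits on precision}

Convergence can be very slow. Let $F$ be Poisson with mean $\lambda>0$, let $H$ be as in Proposition \ref{PROP: near}, and take $d=\lceil2\log n/\log\log n\rceil$. The laws of the whole sample under $(F,H)$ and $(F_d,H_d)$ are within total variation distance $n\lambda^d/d!$, which tends to zero. Hence, under one of these two pairs, any estimator of mean abundance makes an error of at least
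$$
\tfrac12\lambda C^{-d}=n^{-O(1/\log\log n)}
$$
with probability at least $1/2-o(1)$. No polynomial rate can therefore hold uniformly, even when abundance is known to be zero-inflated Poisson, and for any fixed number of visits.

\subsection{Independent detection across visits}

Suppose now that detection varies independently from one visit to the next, as in the beta-binomial model, but with unspecified distributions. A third count can then serve as an instrumental variable. Define the column vectors
$$
W=\big(Y_1Y_2,\ -Y_2(Y_2-1)\big)^\top,\qquad Z=(1,\ Y_3)^\top,
$$
and, with $\mathbb E_n$ denoting the average over sites, let
$$
\widehat\beta=\mathbb E_n[ZW^\top]^{-1}\,\mathbb E_n[ZY_2],\qquad \widehat\mu_n=\widehat\beta_1\,\mathbb E_n[Y_1].
$$

\begin{proposition}[Root-$n$ estimation from three visits]\label{PROP: iv}
Suppose that Assumption \ref{ASS: pos} holds, that $P_1,P_2,P_3$ are independent, that $E[N^6]<\infty$, and that $F(j)>0$ for at least two values $j\geq1$. Then $\widehat\mu_n$ is well defined with probability tending to one, and $\sqrt n\{\widehat\mu_n-\mu(F)\}$ converges to a centred normal distribution.
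\end{proposition}

Assumption \ref{ASS: tail} is not used here, so bounded abundance is allowed. See the proof in Appendix \ref{APP_sub: iv}.

\section{Discussion}

Repeated counts of unmarked animals contain information about absolute abundance that does not come from parametric assumptions. For the abundance distributions in common use, no pattern of variation in detection, as long as it is positive and independent of abundance, can exactly mimic a change in abundance.

It can mimic one very closely, however. Our results thus support the practical warnings of \citet{barker2018} and \citet{link2018}, while showing that the difficulty is one of precision. They also suggest a design principle: rotating observers and spacing visits, so that detection is closer to independent across visits, moves a survey towards the setting of Proposition \ref{PROP: iv}.

Some questions remain. We have not classified the unbounded distributions that fall outside Assumption \ref{ASS: tail}, and the example in Proposition \ref{PROP: heavy} has infinite mean. We have also not derived an upper bound on the rate in Proposition \ref{PROP: lower}, or an efficient algorithm for computing the confidence limit.

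\clearpage
\appendix
\begin{center}
{\Large Supplementary Materials for Identification of Abundance from Repeated Counts of Unmarked Animals\par}
\end{center}
\setcounter{proposition}{0}\renewcommand{\theproposition}{S\arabic{proposition}}

\section{Intermediate Propositions}\label{APP: inter}

In this appendix and in Appendices \ref{APP_sub: mixed}--\ref{APP_sub: finish}, we assume that $T\geq2$, that $(F,H)$ satisfies Assumptions \ref{ASS: pos} and \ref{ASS: tail}, and that $Q_{\wt F,\wt H}=Q_{F,H}$. A tilde marks a quantity computed under $(\wt F,\wt H)$.

Let $\phi_a(x)=x(x-1)\cdots(x-a+1)$, with $\phi_0=1$. For integers $a,b\geq0$, define
$$
K(a,b)=E[\phi_a(N)\phi_b(N)],\qquad k_a=K(a,0),\qquad m(a,b)=E[P_1^aP_2^b].
$$
The factorial moments of the binomial distribution give
$$
K(a,b)\,m(a,b)=E[\phi_a(Y_1)\phi_b(Y_2)]=\wt K(a,b)\,\wt m(a,b).
$$
The left-hand side is finite, and it is positive by Assumption \ref{ASS: pos} and the unbounded support of $F$. Hence $\wt K(a,b)$ and $\wt m(a,b)$ are finite and positive too. In particular, $\wt F$ has unbounded support and finite moments, and $P_1P_2>0$ with positive probability under $\wt H$.

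We extend $m$ and $\wt m$ to complex exponents with positive real part, using $0^s=0$ for $\re s>0$. The exponent zero remains allowed, with $p^0=1$ for all $p$. Both functions are bounded, holomorphic in each exponent on the right half-plane, and positive at real exponents. Put $\rho=\wt m/m$. Then
\begin{equation}\label{EQ: rho}
K(a,b)=\rho(a,b)\,\wt K(a,b)\qquad\text{for all integers }a,b\geq0.
\end{equation}
We say that $\rho$ is \emph{eventually constant} if there are $c>0$ and $a_0\geq1$ such that $\rho(a,b)=c$ for all integers $a,b\geq a_0$.

\begin{proposition}\label{PROP: mixed}
Under Assumption \ref{ASS: tail} (i), $\rho$ is eventually constant.
\end{proposition}

\begin{proposition}\label{PROP: light}
Under Assumption \ref{ASS: tail} (ii), $\rho$ is eventually constant.
\end{proposition}

\begin{proposition}\label{PROP: finish}
If $\rho$ is eventually constant, with value $c$, then $c\leq1$ and \eqref{EQ: main} holds.
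\end{proposition}

These three propositions prove the ``only if'' part of Proposition \ref{PROP: main}. Conversely, under \eqref{EQ: main} both $Q_{F,H}$ and $Q_{\wt F,\wt H}$ equal $cQ_{\wt F,H}+(1-c)\delta_0$.

We use three classical facts. A meromorphic function on a half-plane is of \emph{bounded type} if it is a quotient of two bounded holomorphic functions. Such functions form a field that contains the polynomials. We call a set $S$ of positive integers \emph{thin} if $\sum_{a\in S}1/a<\infty$.

\begin{enumerate}[label=(F\arabic*)]
\item A function of bounded type on $\re s>0$ that vanishes on a set of positive integers which is not thin vanishes identically. This is the Blaschke condition, used as in the M\"untz--Sz\'asz theorem \citep[Chapter 15]{rudin1987}.
\item An entire function that is of bounded type on both $\re s>0$ and $\re s<0$ has exponential type. This is Krein's theorem \citep[Lecture 16]{levin1996}.
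\item If $\psi$ is continuous on $[1,2]$ and analytic at $1$, with a zero of exact order $j$ there, then $\int_1^2\psi(x)x^{-b-1}dx\sim\psi^{(j)}(1)\,b^{-j-1}$ as $b\to\infty$. This is Watson's lemma, after the substitution $x=e^y$.
\end{enumerate}

\section{Proofs}\label{APP: proofs}

For a finite signed measure $\nu$ on $[0,1]^2$ and a continuous function $g$, write
$$(\nu*g)(u,v)=\int g(p_1u,p_2v)\,d\nu(p).$$
For two such measures, $\nu*\nu'$ is the image of $\nu\otimes\nu'$ under coordinatewise multiplication. This product is commutative, and $\nu*(\nu'*g)=(\nu*\nu')*g$. When $H$ and $\wt H$ appear in such expressions, they denote the laws of $(P_1,P_2)$. With
$$\Gamma_F(u,v)=\sum_jF(j)(1-u)^j(1-v)^j,$$
the generating function $E[(1-u)^{Y_1}(1-v)^{Y_2}]$ equals $H*\Gamma_F$.

\subsection{Proof of Proposition \ref{PROP: mixed}}\label{APP_sub: mixed}

\begin{proof}
\emph{Step 1: eliminating $\wt F$.}
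Write $\Gamma=\Gamma_F$ and $\wt\Gamma=\Gamma_{\wt F}$. Both are continuously differentiable on $[0,1]^2$, and $H*\Gamma=\wt H*\wt\Gamma$. Let $dH_i=p_i\,dH$ and $d\wt H_i=p_i\,d\wt H$. Differentiation gives
\begin{equation}\label{EQ: two der}
H_1*\partial_u\Gamma=\wt H_1*\partial_u\wt\Gamma,\qquad H_2*\partial_v\Gamma=\wt H_2*\partial_v\wt\Gamma.
\end{equation}
The operator $u\partial_u-v\partial_v$ commutes with $\nu*$ for every $\nu$, and it agrees with $\partial_u-\partial_v$ on functions of $(1-u)(1-v)$. Therefore
$$
H*(\partial_u\Gamma-\partial_v\Gamma)=\wt H*(\partial_u\wt\Gamma-\partial_v\wt\Gamma).
$$
Applying $\wt H_1*\wt H_2$ to both sides and substituting \eqref{EQ: two der}, we obtain
\begin{equation}\label{EQ: AB}
A*\partial_u\Gamma=B*\partial_v\Gamma\quad\text{on }[0,1]^2,
\end{equation}
where
$$
A=\wt H_2*(\wt H*H_1-\wt H_1*H),\qquad B=\wt H_1*(\wt H*H_2-\wt H_2*H).
$$
The transforms $\widehat A(s,b)=\int p_1^sp_2^b\,dA$ and $\widehat B(s,b)=\int p_1^sp_2^b\,dB$ are holomorphic for $\re s,\re b>0$ and real at real arguments. They equal
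\begin{equation}\label{EQ: AB hat}
\begin{aligned}
\widehat A(s,b)&=\wt m(s,b+1)\{\wt m(s,b)\,m(s+1,b)-\wt m(s+1,b)\,m(s,b)\},\\
\widehat B(s,b)&=\wt m(s+1,b)\{\wt m(s,b)\,m(s,b+1)-\wt m(s,b+1)\,m(s,b)\}.
\end{aligned}
\end{equation}
We will show that both vanish.

\emph{Step 2: a fractional derivative in $u$.}
Since $F$ is a Poisson mixture, $\Gamma(u,v)=E[e^{-\lambda v-\lambda(1-v)u}]$, where $\lambda$ has finite moments and is not almost surely zero. Thus
$$
\partial_u\Gamma=-E[\lambda(1-v)e^{-\lambda v-\lambda(1-v)u}],\qquad
\partial_v\Gamma=-E[\lambda(1-u)e^{-\lambda v-\lambda(1-v)u}].
$$
For fixed $v\in(0,1)$, both sides of \eqref{EQ: AB} extend holomorphically to $\re u>0$. Hence \eqref{EQ: AB} holds for all $u\geq0$.

For $0<s<1$, let $D_sg$ be the integral $\int_0^\infty\{g(0)-g(u)\}u^{-s-1}du$, divided by its value at $g(u)=e^{-u}$. For $\gamma>0$ and $p\geq0$,
$$
D_s[e^{-\gamma u}]=\gamma^s,\qquad D_s[ue^{-\gamma u}]=-s\gamma^{s-1},\qquad D_s[g(p\,\cdot)]=p^sD_sg.
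$$
Define, for $r>0$,
$$\Psi_r(v)=(1-v)^rE[\lambda^re^{-\lambda v}].$$
The preceding formulas give $D_s\partial_u\Gamma=-\Psi_{s+1}$ and $D_s\partial_v\Gamma=\Psi_s'$. The integrals converge absolutely, with bounds that are uniform for $v$ in compact subsets of $[0,1)$. By Fubini's theorem, \eqref{EQ: AB} yields
\begin{equation}\label{EQ: Psi}
\int p_1^s\Psi_{s+1}(p_2v)\,dA(p)+\int p_1^s\Psi_s'(p_2v)\,dB(p)=0,\qquad 0<v<1.
\end{equation}
With the principal branch of $(1-v)^r$, the left-hand side is holomorphic on the connected set $\{\re v>0\}\setminus[1,\infty)$. So \eqref{EQ: Psi} also holds on the ray $\mathcal R=\{xe^{i\pi/4}:x\geq0\}$.

\emph{Step 3: a fractional derivative in $v$.}
On the sector $0\leq\arg v\leq\pi/4$, with boundary values taken from above, $\Psi_r$ is continuous and satisfies $\Psi_r(v)-\Psi_r(0)=O(|v|)$. It is also bounded there, because $(\lambda|v|)^re^{-\lambda|v|/\sqrt2}$ is bounded. For $0<b<1$, we can therefore define
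$$
\kappa(r,b)=\int_{\mathcal R}\{\Psi_r(0)-\Psi_r(v)\}\,v^{-b-1}dv,
$$
which is continuous in $(r,b)$ by dominated convergence.

Direct differentiation gives $(1-v)\Psi_s'=-s\Psi_s-\Psi_{s+1}$. Hence the transform that defines $\kappa$ converges absolutely for $\Psi_s'$ and $v\Psi_s'$ as well. By integration by parts, it maps $v\Psi_s'$ to $b\,\kappa(s,b)$. It therefore maps $\Psi_s'$ to $(b-s)\kappa(s,b)-\kappa(s+1,b)$. Replacing $v$ by $p_2v$ multiplies the transform by $p_2^b$. Applying it to \eqref{EQ: Psi}, we find
\begin{equation}\label{EQ: phase}
\{\widehat A(s,b)-\widehat B(s,b)\}\,\kappa(s+1,b)+(b-s)\widehat B(s,b)\,\kappa(s,b)=0
\end{equation}
for all $s,b\in(0,1)$.

\emph{Step 4: comparing phases.}
By Cauchy's theorem and the bounds in Step 3, we may rotate $\mathcal R$ onto the positive real axis in the definition of $\kappa$. On $[0,1]$, the function $\Psi_r$ is real and decreasing, with $\Psi_r(0)>0$. For $x>1$, its boundary value is $e^{-i\pi r}(x-1)^rE[\lambda^re^{-\lambda x}]$. This is $-i$ times a positive number when $r=1/2$, and $i$ times a positive number when $r=3/2$. Consequently,
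$$
\re\kappa(\tfrac12,b)>0,\quad\im\kappa(\tfrac12,b)>0,\quad\re\kappa(\tfrac32,b)>0,\quad\im\kappa(\tfrac32,b)<0.
$$
By continuity, $\kappa(s,b)$ and $\kappa(s+1,b)$ are linearly independent over the reals for all $(s,b)$ near $(1/2,1/4)$. The coefficients in \eqref{EQ: phase} are real, and $b\neq s$ near this point. Thus $\widehat A=\widehat B=0$ on an open subset of $\mathbb R^2$, and hence for all $\re s,\re b>0$. By \eqref{EQ: AB hat}, $\rho(a+1,b)=\rho(a,b)=\rho(a,b+1)$ for all integers $a,b\geq1$.
\end{proof}

\subsection{Proof of Proposition \ref{PROP: light}}\label{APP_sub: light}

\begin{proof}
First, $\wt F$ also has an exponential moment. Choose $\eta>0$ with $\wt H(P_1\geq\eta)>0$. Then
$$
\wt H(P_1\geq\eta)\,\wt E[\{1+\eta(R-1)\}^N]\leq E[R^{Y_1}]\leq E[R^N]<\infty.
$$
After decreasing $R>1$, we may assume that $\wt E[R^N]<\infty$.

Since $\phi_{a+1}(x)=(x-a)\phi_a(x)$, both $K$ and $\wt K$ satisfy
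\begin{equation}\label{EQ: rec}
K(a+1,b)-K(a,b+1)=(b-a)K(a,b).
\end{equation}
Put
$$\Delta_1(a,b)=\rho(a+1,b)-\rho(a,b+1),\qquad\Delta_2(a,b)=\rho(a,b)-\rho(a,b+1).$$
Substitute \eqref{EQ: rho} in \eqref{EQ: rec}, and subtract $\rho(a,b+1)$ times the recurrence for $\wt K$. This gives
\begin{equation}\label{EQ: Delta K}
\Delta_1(a,b)\,\wt K(a+1,b)=(b-a)\,\Delta_2(a,b)\,\wt K(a,b).
\end{equation}
We will also use Vandermonde's identity for falling factorials, in the form
\begin{equation}\label{EQ: vander}
\phi_a(x)\phi_b(x+\varepsilon)=\sum_{j=0}^b\binom bj\phi_{b-j}(a+\varepsilon)\,\phi_{a+j}(x).
\end{equation}

Let $S=\{a\geq1:\rho(a+1,0)=\rho(a,0)\}$. If $S$ is not thin, then (F1) shows that $\rho(a,0)$ equals a constant $c$ for all integers $a\geq1$. Then $k_a=c\wt k_a$ for $a\geq1$, and \eqref{EQ: vander} with $\varepsilon=0$ gives $\rho(a,b)=c$ for $a,b\geq1$, as required. We may therefore assume that $S$ is thin. Fix an integer $a_0\geq1$ with
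\begin{equation}\label{EQ: a0}
a_0\notin S\qquad\text{and}\qquad\sum_{a\in S,\ a>a_0}\frac1a<\frac12.
\end{equation}

\emph{Step 1: interpolating the factorial moments.}
Let $a\geq1$ with $a\notin S$. Then $\Delta_1(a,0)\neq0$. Otherwise \eqref{EQ: Delta K} would give $\Delta_2(a,0)=0$, and hence $a\in S$. The function
$$X(s)=-s\,\Delta_2(s,0)/\Delta_1(s,0)$$
is therefore of bounded type on $\re s>0$. It is holomorphic at each such $a$, where $X(a)=\wt k_{a+1}/\wt k_a$ by \eqref{EQ: Delta K}.

For an integer $b\geq0$, consider the function of bounded type
$$
\sum_{j=0}^b\binom bj\phi_{b-j}(s)\,\{\rho(s+j,0)-\rho(s,b)\}\prod_{i=0}^{j-1}X(s+i).
$$
If $s=a$ is a positive integer and none of $a,\dots,a+b-1$ lies in $S$, then by \eqref{EQ: vander} its value is $\{K(a,b)-\rho(a,b)\wt K(a,b)\}/\wt k_a=0$. Only a thin set of integers is excluded, so the function vanishes identically by (F1). For $d\geq a_0$, define
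$$\ell_d(\varepsilon)=\wt k_{a_0}\prod_{i=a_0}^{d-1}X(i+\varepsilon),$$
which is meromorphic near $\varepsilon=0$. We have shown that, for all $a\geq a_0$ and $b\geq0$,
\begin{equation}\label{EQ: germ}
\sum_{j=0}^b\binom bj\phi_{b-j}(a+\varepsilon)\,\{\rho(a+j+\varepsilon,0)-\rho(a+\varepsilon,b)\}\,\ell_{a+j}(\varepsilon)=0.
\end{equation}

\emph{Step 2: each $\ell_d$ is holomorphic at zero, with $\ell_d(0)=\wt k_d$.}
This needs an argument because $X$ could be singular at points of $S$. We first claim that for every $d>a_0$ there is an integer $a\in[a_0,d-1]$ with $\rho(a,d-a)\neq\rho(d,0)$.

Suppose not, and put $c=\rho(d,0)$ and $q=\max(a_0,\lceil d/2\rceil)\leq d-1$. For $q\leq a\leq d$, the polynomial $\phi_a\phi_{d-a}$ vanishes at $0,\dots,a-1$ but not at $a$. These $d-q+1$ polynomials are thus linearly independent, and they span the polynomials of degree at most $d$ that are divisible by $\phi_q$. The functional $E-c\wt E$ vanishes on each of them, by \eqref{EQ: rho}. Hence $k_j=c\wt k_j$ for $q\leq j\leq d$, so that $q,\dots,d-1\in S$. If $q=a_0$, this contradicts $a_0\notin S$. Otherwise $q=\lceil d/2\rceil>a_0$ and $\sum_{j=q}^{d-1}1/j\geq\lfloor d/2\rfloor/(d-1)\geq1/2$, which also contradicts \eqref{EQ: a0}. The claim follows.

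We now use induction on $d$, starting from $\ell_{a_0}=\wt k_{a_0}$. Take \eqref{EQ: germ} with $a$ from the claim and $b=d-a$. The coefficient of $\ell_d$ is nonzero at $\varepsilon=0$, and all other terms are holomorphic there. So $\ell_d$ is holomorphic at zero. By \eqref{EQ: rho} and \eqref{EQ: vander}, the numbers $\wt k_a,\dots,\wt k_d$ satisfy the same linear equation as $\ell_a(0),\dots,\ell_d(0)$. Hence $\ell_d(0)=\wt k_d$.

\emph{Step 3: differentiating in the order of the moment.}
Define
$$
L(a,b)=E[\phi_a(N)\phi_b'(N)]=\sum_{j=0}^b\binom bj\phi_{b-j}'(a)\,k_{a+j},
$$
where the second equality follows from \eqref{EQ: vander}. The function $\rho(d+\varepsilon,0)\ell_d(\varepsilon)$ has value $k_d$ at zero. Let $e_d$ be its derivative there, and let $\wt e_d=\ell_d'(0)$. For $a,b\geq a_0$, the sum
$$
M(a,b)=\sum_{j=0}^b\binom bj\phi_{b-j}(a)\,e_{a+j}=\sum_{i=0}^{\min(a,b)}i!\binom ai\binom bi e_{a+b-i}
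$$
is symmetric in $(a,b)$, and so is the sum $\wt M$ formed from $\wt e$. Write $\partial_1$ and $\partial_2$ for the derivatives in the first and second exponent. Differentiating \eqref{EQ: germ} at $\varepsilon=0$ gives
\begin{equation}\label{EQ: diff}
L(a,b)+M(a,b)=\rho(a,b)\{\wt L(a,b)+\wt M(a,b)\}+\partial_1\rho(a,b)\,\wt K(a,b).
\end{equation}
Since $K$ and $\wt K$ are symmetric, $\rho$ is symmetric at integer points. By (F1), $\rho(s,a)=\rho(a,s)$ for all $s>0$, and therefore $\partial_1\rho(b,a)=\partial_2\rho(a,b)$.

Subtract from \eqref{EQ: diff} the same equation with $a$ and $b$ interchanged. The unknown terms $M$ and $\wt M$ cancel. Multiplying by $m(a,b)$ and using $m\rho=\wt m$, we conclude that, for $a,b\geq a_0$, the quantity
\begin{equation}\label{EQ: invariant}
m(a,b)\{L(a,b)-L(b,a)\}+E[P_1^aP_2^b\log(P_1/P_2)]\,K(a,b)
\end{equation}
has the same value under $(F,H)$ and $(\wt F,\wt H)$. The expectation in \eqref{EQ: invariant} is $(\partial_1-\partial_2)m(a,b)$, and its integrand is read as zero when $P_1P_2=0$.

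\emph{Step 4: the jump of a logarithm.}
Fix $a\geq a_0$. Let $\bar p>0$ be the larger of the essential suprema of $P_2$ on $\{P_1>0\}$ under $H$ and under $\wt H$, and put $V=P_2/\bar p$. All expectations involving $V$ carry the factor $P_1^a$ and are taken over $\{P_1>0\}$, where $0\leq V\leq1$. The functions
$$
f_a(z)=E[\phi_a(N)(1+z)^N],\qquad h_a(z)=E[\phi_a'(N)(1+z)^N]
$$
are holomorphic on the disc $\Omega=\{|1+z|<R\}$, which contains $[-2,0]$. The $b$th derivatives at zero of $f_a$, $h_a$ and $\log(1+z)f_a(z)$ are $K(a,b)$, $L(b,a)$ and $L(a,b)$, respectively.

Multiply \eqref{EQ: invariant} by $(z/\bar p)^b/b!$ and sum over $b\geq a_0$, for $z$ near zero. Up to a real polynomial, the result is
$$
E[P_1^a\log(1+Vz)f_a(Vz)]-E[P_1^ah_a(Vz)]+E[P_1^a\log(P_1/P_2)\{f_a(Vz)-f_a(0)\}].
$$
The last two terms are holomorphic on all of $\Omega$ and real on the real axis. For the last term, this holds because $f_a(Vz)-f_a(0)=O(V)$ locally uniformly, and $P_1^aV\log(P_1/P_2)$ is bounded. By Step 3, the difference
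$$
E[P_1^a\log(1+Vz)f_a(Vz)]-\wt E[P_1^a\log(1+Vz)\wt f_a(Vz)]
$$
thus agrees near zero with a function that is holomorphic on $\Omega$ and real on the real axis. By analytic continuation, they agree on the upper half of $\Omega$.

Let $z$ tend to $-x$ from above, with $1<x<2$. Dominated convergence applies, because $f_a(-1)=\wt f_a(-1)=0$. The imaginary part of $\log(1+Vz)$ tends to $\pi$ if $Vx>1$, and to zero if $Vx<1$. Taking imaginary parts, we obtain
\begin{equation}\label{EQ: jump}
E[P_1^a\psi_a(Vx)]=\wt E[P_1^a\wt\psi_a(Vx)],\qquad1<x<2,
\end{equation}
where $\psi_a(x)=0$ for $x<1$, and
$$\psi_a(x)=\sum_{j\geq a}F(j)\phi_a(j)(1-x)^j\qquad\text{for }1\leq x\leq2.$$

\emph{Step 5: a second recurrence.}
From now on $b\to\infty$ through the integers, with $a$ fixed. We write $x_b\approx y_b$ if $x_b-y_b=O(b^{-r})$ for every $r$. Define
$$I(a,b)=\int_1^2\psi_a(x)\,x^{-b-1}dx.$$
By (F3), $I(a,b)$ is asymptotic to a nonzero multiple of $b^{-j-1}$, where $j$ is the smallest support point of $F$ with $j\geq a$. The corresponding statement holds for $\wt I$. In particular,
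\begin{equation}\label{EQ: order}
\wt I(a+1,b)=O(|\wt I(a,b)|).
\end{equation}
A change of variables shows that $\int_1^2\psi_a(Vx)x^{-b-1}dx=V^bI(a,b)+O(2^{-b})$, uniformly in $V\in[0,1]$. Hence \eqref{EQ: jump} implies
$$
\bar p^{\,-b}\{m(a,b)I(a,b)-\wt m(a,b)\wt I(a,b)\}=O(2^{-b}).
$$
By the definition of $\bar p$, the quantity $\bar p^{\,-b}\max\{m(a,b),\wt m(a,b)\}$ is at least a positive constant times $(3/4)^b$. Dividing by it gives
$$I(a,b)-\rho(a,b)\wt I(a,b)=O\big((2/3)^b\max\{1,\rho(a,b)\}\big).$$
As $\wt I(a,b)$ is of exact polynomial order, $\rho(a,b)$ grows at most polynomially in $b$, and
\begin{equation}\label{EQ: I rho}
I(a,b)\approx\rho(a,b)\,\wt I(a,b)\qquad\text{for every }a\geq a_0.
\end{equation}

On $[1,2]$ we have $\psi_{a+1}=(x-1)\psi_a'-a\psi_a$. Integration by parts then gives
\begin{equation}\label{EQ: rec I}
I(a+1,b)+(b+1)I(a,b+1)\approx(b-a)I(a,b),
\end{equation}
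and the same relation for $\wt I$. Substitute \eqref{EQ: I rho} in \eqref{EQ: rec I}, and subtract $\rho(a,b+1)$ times the relation for $\wt I$. This yields
\begin{equation}\label{EQ: Delta I}
\Delta_1(a,b)\,\wt I(a+1,b)\approx(b-a)\,\Delta_2(a,b)\,\wt I(a,b).
\end{equation}

\emph{Step 6: comparing the two recurrences.}
Take $a=a_0$ and $b>a$. By \eqref{EQ: rec} and positivity of $\wt K$, we have $\wt K(a+1,b)\geq(b-a)\wt K(a,b)$. Thus \eqref{EQ: Delta K} gives $|\Delta_1(a,b)|\leq|\Delta_2(a,b)|$. On the other hand, \eqref{EQ: order} and \eqref{EQ: Delta I} give, for some constant $C'$ and every $r$,
$$(b-a)|\Delta_2(a,b)|\leq C'|\Delta_1(a,b)|+O(b^{-r}).$$
Together these inequalities force $\Delta_2(a,b)\approx0$. Summing over $b$, we obtain $\rho(a,b)\approx c$ for some $c\geq0$. By \eqref{EQ: I rho}, $I(a,b)-c\wt I(a,b)\approx0$, so (F3) implies $\psi_a=c\wt\psi_a$. Hence $F(j)=c\wt F(j)$ for all $j\geq a_0$, and $c>0$ because $F$ has unbounded support. It follows that $K(a,b)=c\wt K(a,b)$ for all $a,b\geq a_0$.
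\end{proof}

\subsection{Proof of Proposition \ref{PROP: finish}}\label{APP_sub: finish}

\begin{proof}
Consider first the laws of $(P_1,P_2)$. All moments of the signed measure $(p_1p_2)^{a_0}\,d(\wt H-cH)$ vanish, so $\wt H=cH$ on $(0,1]^2$. Hence $\rho(a,b)=c$ for all $a,b\geq1$. Since $H$ is concentrated on $(0,1]^2$, we also have $\rho(a,0)\geq c$, that is, $k_a\geq c\wt k_a$. From $\phi_a\phi_1=\phi_{a+1}+a\phi_a$ we get, for $a\geq1$,
$$
0=K(a,1)-c\wt K(a,1)=(k_{a+1}-c\wt k_{a+1})+a(k_a-c\wt k_a).
$$
Both terms are nonnegative, so $k_a=c\wt k_a$ for all $a\geq1$. Equivalently, $E-c\wt E$ vanishes on every polynomial in $N$ without constant term.

Comparing the joint factorial moments of all $T$ counts now gives
$$\wt E\Big[\prod_tP_t^{a_t}\Big]=c\,E\Big[\prod_tP_t^{a_t}\Big]$$
for every nonzero vector of nonnegative integers $(a_1,\dots,a_T)$. Therefore $\wt H=cH+(1-c)\delta_0$ on $[0,1]^T$. As $H$ has no mass at zero, $c\leq1$.

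It remains to identify $F$. Equality of moments is not enough for this, since distributions with lognormal-type tails need not be determined by their moments. Put
$$g(u)=E[(1-u)^N]-c\,\wt E[(1-u)^N]-(1-c).$$
This function is smooth on $[0,1]$, and it vanishes at zero together with all its derivatives. Equality of the two laws of $Y_1$, and the form of $\wt H$, give $E[g(P_1u)]=0$ for $u\in[0,1]$.

Let $\chi(x)=g(e^{-x})$ for $x>0$, and $\chi(x)=0$ otherwise. Then $\chi$ decays faster than any exponential, so $\Phi(s)=\int\chi(x)e^{sx}dx$ is entire, and it is bounded on $\re s\leq0$. The function $\chi_1(x)=E[\chi(x-\log P_1)]$ is integrable and vanishes for $x>0$. By Fubini's theorem, for $\re s>0$,
$$
\Phi(s)\,m(s,0)=\int_{-\infty}^0\chi_1(x)e^{sx}dx,
$$
and the right-hand side is bounded and holomorphic. So $\Phi$ is of bounded type on both half-planes, and it has exponential type by (F2). By the Paley--Wiener theorem \citep[Theorem 19.3]{rudin1987}, a square-integrable function whose Fourier transform is entire of exponential type has compact support. Thus $g$ vanishes on an interval $(0,\epsilon)$. Being a power series in $1-u$, it vanishes identically, which means that $F=c\wt F+(1-c)\delta_0$.
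\end{proof}

\subsection{Proof of Proposition \ref{PROP: near}}\label{APP_sub: near}

\begin{proof}
Suppose that $dH\geq\gamma\,dp$ on the box $\mathcal B=\prod_t\mathcal B_t$, with $\gamma>0$. Let $e_{t,0},e_{t,1},\dots$ be the orthonormal Legendre polynomials on the interval $\mathcal B_t$, and define
$$
w_d(p)=\mathbb I(p\in\mathcal B)\prod_{t=1}^T\sum_{j=0}^de_{t,j}(0)\,e_{t,j}(p_t).
$$
Then $\int w_d(p)q(p)\,dp=q(0)$ for every polynomial $q$ of degree at most $d$ in each variable. Legendre polynomials grow at most exponentially in their degree on bounded intervals. So there is a constant $C\geq2$ such that $C^{-d}\sup|w_d|\leq\gamma$ for all $d\geq1$. With $\eta=C^{-d}$,
$$dH_d=(dH-\eta\,w_d\,dp)/(1-\eta)$$
defines a probability distribution on $(0,1]^T$. Moreover,
$$
Q_{F_d,H_d}=\sum_jF(j)\{(1-\eta)Q_{\delta_j,H_d}+\eta\delta_0\},
$$
where $\delta_j$ is the point mass at $j$. Each term in braces is a probability distribution. For $j\leq d$ it equals $Q_{\delta_j,H}$, because the integrand in \eqref{EQ: law} is a polynomial of degree $j$ in each $p_t$, whose value at $p=0$ is $\mathbb I(y=0)$. The terms with $j>d$ contribute at most $\sum_{j>d}F(j)$ to the total variation distance.
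\end{proof}

\subsection{Proof of Proposition \ref{PROP: heavy}}\label{APP_sub: heavy}

\begin{proof}
Starting from $g_1>0$, define for $j\geq1$
$$
g_{j+1}=\frac{(j+\frac12)(j-\frac34)}{(j+1)^2}\,g_j,\qquad F(j)=(j+\tfrac12)g_j.
$$
Then $g_j$ is positive and of order $j^{-9/4}$, and $F(j)$ is of order $j^{-5/4}$. Choose $g_1$ so that $\sum_{j\geq1}F(j)=1/2$, and put $F(0)=1/2$ and $g_0=-4g_1-1/2$.

Write $\theta_u=u\partial_u$, $\theta_v=v\partial_v$ and $\sigma=(1-u)(1-v)$. Direct calculation gives
\begin{align*}
(\theta_u+\tfrac12)(\theta_v+\tfrac12)\sigma^j&=(j+\tfrac12)^2\sigma^j-j(j+\tfrac12)(2-u-v)\sigma^{j-1}+j^2\sigma^{j-1},\\
(\theta_u+\theta_v-\tfrac14)\sigma^j&=(2j-\tfrac14)\sigma^j-j(2-u-v)\sigma^{j-1}.
\end{align*}
By the choice of coefficients, for every $d\geq1$,
$$
(\theta_u+\tfrac12)(\theta_v+\tfrac12)\sum_{j\leq d}g_j\sigma^j
=(\theta_u+\theta_v-\tfrac14)\sum_{j\leq d}F(j)\sigma^j-(d+1)^2g_{d+1}\sigma^d .
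$$
The last term tends to zero uniformly on $[0,1]^2$. Let $d\xi=p^{-1/2}dp$ on $(0,1]$. Convolution with $\xi$ multiplies $u^i$ by $1/(i+\frac12)$, so it inverts $\theta_u+\frac12$ on polynomials. Apply $(\xi\otimes\xi)*$ to the display and let $d\to\infty$. We obtain
$$
\sum_jg_j\sigma^j=\nu*\Gamma_F,\qquad\nu=\xi\otimes\delta_1+\delta_1\otimes\xi-\tfrac54\,\xi\otimes\xi.
$$
The total mass of $\nu$ is $-1$. Setting $u=v=0$ shows that $\sum_jg_j=-1$.

Let $h(p)=\frac14p^{-3/4}$, and let $\wt H$ have density $h(p_1)h(p_2)$ on $(0,1]^2$. The convolution of $\xi$ with $h$ has density $h(p)\int_p^1x^{-3/4}dx\leq4h(p)$. Hence $|\nu*\wt H|\leq28\wt H$. For small $\epsilon>0$, the formulas
$$
\wt F(j)=\frac{F(j)+\epsilon g_j}{1-\epsilon},\qquad H=\frac{\wt H+\epsilon\,\nu*\wt H}{1-\epsilon}
$$
therefore define probability distributions, and $H$ satisfies Assumption \ref{ASS: pos}. By construction, $H*\Gamma_F=\wt H*\Gamma_{\wt F}$, so the two laws of $(Y_1,Y_2)$ coincide. Finally, $\wt F(j)>F(j)$ for all $j\geq1$.
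\end{proof}

\subsection{Proof of Proposition \ref{PROP: lower}}\label{APP_sub: lower}

\begin{proof}
We have $E\|\widehat Q_n-Q_{F,H}\|_2^2\leq1/n$, and changing the data at one site changes $\|\widehat Q_n-Q_{F,H}\|_2$ by at most $\sqrt2/n$. The bounded differences inequality \citep{mcdiarmid1989} gives
$$\Pr\big(\|\widehat Q_n-Q_{F,H}\|_2>n^{-1/2}+x\big)\leq e^{-nx^2}\qquad\text{for }x>0.$$
Thus $(F,H)\in\mathcal C_n$ with probability at least $1-\alpha_n$, which proves the first claim.

Under the further conditions, the Borel--Cantelli lemma shows that, almost surely, $(F,H)\in\mathcal C_n$ for all large $n$. On this event, $\mu(\widehat F_n)\leq\mu(F)+1/n$ for large $n$, and $\|Q_{\widehat F_n,\widehat H_n}-Q_{F,H}\|_2\to0$. The sequence $\widehat F_n$ is then tight, and $[0,1]^T$ is compact. So every subsequence has a further subsequence along which $\widehat F_n\to\wt F$ in total variation and $\widehat H_n\to\wt H$ weakly, for some probability distributions $\wt F$ and $\wt H$.

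Passing to the limit in \eqref{EQ: law} gives $Q_{\wt F,\wt H}=Q_{F,H}$. By Proposition \ref{PROP: main}, \eqref{EQ: main} holds for some $c\leq1$. By Fatou's lemma along the subsequence,
$$
\mu(F)/c=\mu(\wt F)\leq\liminf\mu(\widehat F_n)\leq\limsup\mu(\widehat F_n)\leq\mu(F).
$$
Since $0<\mu(F)<\infty$, we conclude that $c=1$, that $(\wt F,\wt H)=(F,H)$, and that $\mu(\widehat F_n)\to\mu(F)$. The limits do not depend on the subsequence, and $|\mu(\widehat F_n)-\underline\mu_n|\leq1/n$. All three convergence statements follow.
\end{proof}

\subsection{Proof of Proposition \ref{PROP: iv}}\label{APP_sub: iv}

\begin{proof}
Write $\pi_t=E[P_t]$, $\tau=E[P_2^2]$ and $\beta=(1/\pi_1,\ \pi_2/\tau)^\top$. Given $N$, the three counts are independent, and
$$
E[W^\top\beta\mid N]=\pi_2N^2-\pi_2N(N-1)=\pi_2N=E[Y_2\mid N].
$$
Therefore $E[ZW^\top]\beta=E[ZY_2]$. Furthermore,
$$
E[ZW^\top]=
\begin{pmatrix}
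\pi_1\pi_2E[N^2]&-\tau E[N^2-N]\\
\pi_1\pi_2\pi_3E[N^3]&-\tau\pi_3E[N^3-N^2]
\end{pmatrix}
$$
has determinant $-\pi_1\pi_2\pi_3\tau\{E[N]E[N^3]-E[N^2]^2\}$. By the Cauchy--Schwarz inequality, this is nonzero when $N$ takes at least two positive values. Finally, $\beta_1E[Y_1]=\mu(F)$.

Thus $\widehat\mu_n$ is a function of sample means that is smooth near their expectations, where it takes the value $\mu(F)$. The averaged variables are polynomials of degree at most three in the counts, so they have finite variance. The central limit theorem and the delta method complete the proof.
\end{proof}

\end{document}
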